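\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lab}[prop]{}

\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem{rems}[prop]{Remarks}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\renewcommand{\epsilon}{\varepsilon}

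\begin{document}

\title
  [Generic states are not locally encodable]
  {A generic state of many parties\\is not locally encodable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 81P40, secondary 14P10, 15A69}


\begin{abstract}
In 2007, Tanaka, Markham and Murao asked whether local unitary
operations can turn every pure multipartite quantum state into a full
orthonormal basis. Pimpel, Renner and Tavakoli conjectured on
numerical grounds that they cannot. We prove this conjecture. For
$n\ge70$ parties, of any common dimension $d\ge2$, almost no state has
this property. The failure is by an exponential factor: the local
orbit of a generic state of $n$ qubits contains only $O(n^3)$ pairwise
orthogonal vectors, even when all invertible local operations are
admitted. Conversely, the local unitary orbit of a random state
contains at least $cn$ such vectors with probability tending to one.
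So the number of bits that can be written locally on a random state of
$n$ qubits, and read without error, has order $\log n$.
\end{abstract}

\maketitle


\section*{Introduction}

In 2007, Tanaka, Markham and Murao \cite{TMM} studied the following
way of storing classical information. A pure state
$\psi\in(\C^d)^{\otimes n}$ is shared by $n$ distant parties. They all
know a message, and each of them applies to its own tensor factor a
unitary operator that depends on the message. A joint measurement can
recover the message with certainty if and only if different messages
lead to orthogonal vectors. The largest possible number of messages is
therefore the largest number $\kappa(\psi)$ of pairwise orthogonal
vectors of the form
$$(u^{(1)}\otimes\cdots\otimes u^{(n)})\,\psi,\qquad
u^{(1)},\dots,u^{(n)}\text{ unitary}.$$
Clearly $\kappa(\psi)\le d^n$, and $\psi$ is called \emph{locally
encodable} when equality holds. Equivalently, $\psi$ belongs to an
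orthonormal basis whose members are all locally unitarily equivalent.
It is shown in \cite{TMM} that all stabilizer states, and certain
symmetric states, are locally encodable. The question whether every
state is locally encodable was left open.

Pimpel, Renner and Tavakoli \cite{PRT} approached the same question
from the theory of entangled measurements. They proved that every
bipartite state of local dimension $2$, $4$ or $8$ is locally
encodable, and they gave numerical evidence that this remains true for
two qutrits and for three qubits. For some states of four qubits their
search found no basis, and they conjectured that not every state
admits one. They also proved that no fixed family of local unitaries
works for all states at once. This does not decide the conjecture,
since the unitaries are allowed to depend on the state. We are not
aware of any state which has previously been proved not to be locally
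encodable.

There is an evident reason for believing the conjecture. The group of
local unitaries has dimension $D=n(d^2-1)$, up to phases. Choosing $K$
of its elements involves $DK$ real parameters, while orthogonality
imposes $K(K-1)$ real equations. One therefore expects $\kappa(\psi)$
to be about $D$ for a general state. But this is no proof, because the
equations can be highly dependent. When the $K$ operators form a
group, for example, only $K-1$ equations remain, far fewer than $DK$.
One has to control all possible dependencies, and nothing is known
about the operators in advance.

We prove the conjecture by showing that every sufficiently large
family of local operators has a small subfamily for which the count is
valid. It follows that $\kappa(\psi)=O(n^3)$ for almost all $\psi$,
when $d$ is fixed, and that almost no state is locally encodable once
$n\ge70$. The argument has four steps:
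\begin{itemize}
\item[(a)]
Operators that produce orthogonal vectors are linearly independent. We
set aside $O(\log n)$ of the parties, in such a way that the operators
still span a large space on the remaining ones.
\item[(b)]
We split the remaining parties into two groups, and use this splitting
to select $7D$ operators $a_i$, $b_j$ for which $8D^2$ of the products
$a_i^*b_j$ are linearly independent.
\item[(c)]
The parties set aside in (a) force every nontrivial linear combination
of these products to have large rank. Hence the $8D^2$ equations
$\ip{a_i\psi}{b_j\psi}=0$ define a set of states of real codimension
at least $8D^2$.
\item[(d)]
The selected operators depend on only $7D^2$ real parameters. So the
states in question lie in a set of codimension at least $D^2$.
\end{itemize}
None of these steps needs more than invertibility of the local
operators. The bound $O(n^3)$ therefore holds for the much larger
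orbit under all invertible local operations (SLOCC equivalence) as
well. In the opposite direction we show that a random state of $n$
qubits satisfies $\kappa(\psi)\ge cn$ with probability tending to one.
This determines $\log\kappa(\psi)$ up to a constant factor.

Several ingredients come from elsewhere. Excluding large grids from a
generic hypersurface by counting parameters is a familiar device in
extremal graph theory, see \cite{BBK} and \cite{Bu}. There the
equations are made independent by taking the degree large, a freedom
which we do not have. Step (a) rests on Shearer's inequality
\cite{CGFS}, transferred to linear spans by means of leading terms, in
the manner of Gromov \cite{Gr}. The use of large rank in (c) goes back
to Birch \cite{Bi}.

The paper is organized as follows. Section~\ref{sec:spans} fixes the
notation and contains step (a). Step (b), which is the heart of the
matter, is carried out in Section~\ref{sec:grid}. Section
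\ref{sec:rank} provides step (c), and the upper bound is deduced in
Section~\ref{sec:generic} (Prop.\ \ref{upper}). The lower bound for
random states (Prop.\ \ref{lower}) is proved in
Section~\ref{sec:random}. Section~\ref{sec:summ} collects the results
in Theorem \ref{main} and says what remains open.


\section{Spans of product operators}\label{sec:spans}

\begin{lab}\label{notation}
Let $d,\,n\ge2$, let $\cH=(\C^d)^{\otimes n}$ and $N=d^n$. The inner
product on $\cH$ is antilinear in its first argument. By a
\emph{state} we mean a nonzero vector in $\cH$, since normalization
plays no role. Throughout, $G$ denotes one of the two groups
$$\SU(d)^n,\qquad\SL_d(\C)^n,$$
and $D$ is its real dimension. Thus $D=n(d^2-1)$ in the first case and
$D=2n(d^2-1)$ in the second. An element $g=(g^{(1)},\dots,g^{(n)})$ of
$G$ acts on $\cH$ as the tensor product of its components. Note that
$G$ is closed under $g\mapsto g^*$.
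\end{lab}

\begin{dfn}
For a state $\psi$, let $\kappa_G(\psi)$ be the largest number of
pairwise orthogonal vectors in the orbit $G\psi$. For $G=\SU(d)^n$ we
simply write $\kappa(\psi)$.
\end{dfn}

Scalar factors do not affect orthogonality. So it is no restriction
that the local operators have determinant one.

\begin{lab}
Write $[n]=\{1,\dots,n\}$. For $A\subset[n]$ and $g\in G$ put
$$\cH_A\>=\>\bigotimes_{l\in A}\C^d,\qquad
g_A\>=\>\bigotimes_{l\in A}g^{(l)}\ \in\End(\cH_A),$$
with $g_\emptyset=1$. Given a finite nonempty subset $X$ of $G$, let
$$\delta_X(A)\>=\>\dim_\C\,\spn\{g_A\colon g\in X\}.$$
For disjoint sets $A$, $C$ we have $g_{A\cup C}=g_A\otimes g_C$, and
hence
\begin{equation}\label{submult}
\delta_X(A\cup C)\>\le\>\delta_X(A)\,\delta_X(C).
\end{equation}
In particular, adding one element to $A$ multiplies $\delta_X(A)$ by
at most $d^2$.
\end{lab}

We shall use Shearer's inequality \cite{CGFS} in the following form.
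Let $S$ be a finite subset of a product of $n$ sets, and let
$A_1,\dots,A_m$ be subsets of $[n]$ such that every index lies in at
least $k$ of them. Then
\begin{equation}\label{shearer}
|S|^k\>\le\>\prod_{i=1}^m|\pi_{A_i}(S)|,
\end{equation}
where $\pi_A$ is the projection to the factors indexed by $A$.

\begin{lem}\label{reserve}
Let $X\subset G$ be finite and nonempty, and let $0<L<n$ be an
integer. There is a set $R\subset[n]$ with $|R|=L$ and
$$\delta_X([n]\setminus R)\>\ge\>\delta_X([n])^{1-L/n}.$$
\end{lem}

\begin{proof}
Let $E$ be the set of the $d^2$ positions in a $d\times d$ matrix,
with some total order. For $A\subset[n]$ and $\alpha\in E^A$ consider
the function
$$x^\alpha\colon X\to\C,\qquad
g\>\mapsto\>\prod_{l\in A}g^{(l)}_{\alpha_l}.$$
These functions are the matrix entries of $g_A$, so they span a space
of dimension $\delta_X(A)$. Order $E^A$ lexicographically, and let
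$S_A$ be the set of those $\alpha\in E^A$ for which $x^\alpha$ is not
in the span of the $x^\beta$ with $\beta<\alpha$. Then
$|S_A|=\delta_X(A)$.

We claim that $\pi_A(S_{[n]})\subset S_A$. Write $\alpha\in E^{[n]}$
as $(\alpha',\alpha'')$, with $\alpha'\in E^A$ and
$\alpha''\in E^{[n]\setminus A}$. If $\alpha'\notin S_A$, then
$x^{\alpha'}$ is a linear combination of functions $x^\beta$ with
$\beta<\alpha'$. Multiplying by $x^{\alpha''}$ expresses $x^\alpha$ as
a linear combination of the functions $x^{(\beta,\alpha'')}$. Since
$(\beta,\alpha'')<\alpha$, we get $\alpha\notin S_{[n]}$, as claimed.

Now let $R_1,\dots,R_n$ be the cyclic intervals of length $L$ in
$[n]$. Every index lies in exactly $n-L$ of their complements. So
\eqref{shearer}, applied to $S_{[n]}$, gives
$$\delta_X([n])^{n-L}\>\le\>\prod_{i=1}^n\delta_X([n]\setminus R_i),$$
and one of the sets $R_i$ has the required property.
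\end{proof}


\section{Many products from few operators}\label{sec:grid}

The vectors $a\psi$ and $b\psi$ are orthogonal if and only if
$\ip\psi{a^*b\,\psi}=0$. We are therefore looking for a small number
of elements of $X$ that give rise to many linearly independent
products $a^*b$.

\begin{prop}\label{grid}
Let $X\subset G$ be finite, and let $B\subset[n]$ satisfy
$\delta_X(B)\ge75\,d^2D^3$. Then there are elements
$$a_1,\dots,a_{4D},\ b_1,\dots,b_{3D}\ \in X$$
with $a_i\ne b_j$ for all $i$ and $j$, and a set
$P\subset[4D]\times[3D]$ with $|P|=8D^2$, such that the operators
$(a_i^*b_j)_B$ with $(i,j)\in P$ are linearly independent.
\end{prop}

\begin{proof}
Write $\delta=\delta_X$. Let $A$ be the shortest initial segment of
$B$ with $\delta(A)\ge3D$, and put $C=B\setminus A$. By minimality and
\eqref{submult} we have $\delta(A)<3d^2D$. Using \eqref{submult} once
more we find
$$\delta(C)\>>\>25D^2\>\ge\>24D^2+3D.$$
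Choose $b_1,\dots,b_{3D}\in X$ such that the operators $(b_j)_A$ are
linearly independent. Then choose a subset $Y$ of
$X\setminus\{b_1,\dots,b_{3D}\}$ with $|Y|=24D^2$ such that the
operators $a_C$ ($a\in Y$) are linearly independent. Passing to
adjoints preserves linear independence, and so does multiplication by
a fixed invertible operator. Therefore:
\begin{itemize}
\item[(1)]
for each $a\in Y$, the operators $(a^*b_j)_A$ ($j\in[3D]$) are
linearly independent;
\item[(2)]
for each $j\in[3D]$, the operators $(a^*b_j)_C$ ($a\in Y$) are
linearly independent.
\end{itemize}

We select the $a_i$ from $Y$ one at a time, gaining $2D$ products at
each step. Let $0\le k<4D$. Assume that we have found
$a_1,\dots,a_k\in Y$ and $P_k\subset[k]\times[3D]$ with $|P_k|=2Dk$,
such that the $(a_i^*b_j)_B$ with $(i,j)\in P_k$ are linearly
independent. The space
$$M\>:=\>\spn\bigl\{(a_i^*b_j)_C\colon(i,j)\in P_k\bigr\}$$
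has dimension less than $8D^2=\frac13|Y|$. By (2), for each $j$ fewer
than one third of the elements $a\in Y$ satisfy $(a^*b_j)_C\in M$.
Averaging over $Y$, we find $a\in Y$ and $J\subset[3D]$ with $|J|=2D$
and
\begin{equation}\label{notinm}
(a^*b_j)_C\>\notin\>M\qquad(j\in J).
\end{equation}
Put $a_{k+1}=a$ and $P_{k+1}=P_k\cup(\{k+1\}\times J)$.

Consider a linear relation between the $(a_i^*b_j)_B$ with
$(i,j)\in P_{k+1}$, and let $c_j$ be the coefficient belonging to
$(k+1,j)$. The terms indexed by $P_k$ lie in $\End(\cH_A)\otimes M$.
Hence
$$\sum_{j\in J}c_j\,(a^*b_j)_A\otimes\bigl((a^*b_j)_C+M\bigr)\>=\>0$$
in $\End(\cH_A)\otimes\bigl(\End(\cH_C)/M\bigr)$. The left hand
factors are linearly independent by (1), and the right hand factors
are nonzero by \eqref{notinm}. So all $c_j$ vanish, and by the
inductive hypothesis the relation is trivial. After $4D$ steps we
arrive at $P=P_{4D}$.
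\end{proof}

\begin{rem}
The two groups of parties serve different purposes. The parties in $A$
separate the new products from each other, and those in $C$ separate
them from the old ones. Linear independence of the members of $X$,
without the tensor structure, would not be enough. If $T$ is a
hermitian matrix, then $m$ resolvents $(T-\lambda)^{-1}$, with
distinct real $\lambda$ outside the spectrum, are linearly independent
as long as $T$ has at least $m$ different eigenvalues. Yet the product
of any two different ones lies in their span.
\end{rem}


\section{Equations of large rank}\label{sec:rank}

Linearly independent real quadratic equations can define a set of
small codimension. In this section we show that this does not happen
when the operators have an additional invertible tensor factor of
sufficient size.

\begin{lem}\label{rank}
Let $v_1,\dots,v_r$ be linearly independent square matrices, and let
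$u_1,\dots,u_r$ be invertible matrices of size $q\times q$. For every
nonzero $c\in\C^r$, the matrix $h=\sum_kc_k\,v_k\otimes u_k$ has rank
at least $q/r$.
\end{lem}

\begin{proof}
There are $r$ matrix positions $e_1,\dots,e_r$ such that the
$r\times r$ matrix of entries $v_k(e_i)$ is invertible. Regard $h$ as
a block matrix with blocks of size $q\times q$. Its block in position
$e_i$ is $\sum_kv_k(e_i)\,c_ku_k$. So every $c_ku_k$ is a linear
combination of these $r$ blocks, each of which has rank at most
$\rk(h)$. Taking $k$ with $c_k\ne0$ gives $q\le r\cdot\rk(h)$.
\end{proof}

\begin{lab}\label{sadim}
We recall some facts on semialgebraic sets, see \cite{BCR}, Sections
2.8 and 9.3. The image of such a set under a semialgebraic map is
semialgebraic, and its dimension is not larger. If all fibres of a
semialgebraic map $S\to S'$ have dimension at most $e$, then
$\dim S\le\dim S'+e$. In what follows, dimensions of sets are real
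dimensions, and $\cH$ is identified with $\R^{2N}$.
\end{lab}

\begin{lem}\label{codim}
Let $h_1,\dots,h_r\in\End(\cH)$, and assume that $\sum_kc_kh_k$ has
rank at least $\frac32r$ for every nonzero $c\in\C^r$. Then the set
$$Z\>=\>\bigl\{\psi\in\cH\colon
\ip\psi{h_k\psi}=0\text{ for }k=1,\dots,r\bigr\}$$
has dimension at most $2N-r$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of all $\psi$ for which
$h_1\psi,\dots,h_r\psi$ are linearly dependent over $\C$. It is the
image of
$$\Bigl\{([c],\psi)\in\mathbb P^{r-1}(\C)\times\cH\colon
\sum\nolimits_kc_kh_k\psi=0\Bigr\}.$$
The fibres of this set over $\mathbb P^{r-1}(\C)$ have dimension at
most $2N-3r$. Hence
$$\dim\Sigma\>\le\>2(r-1)+2N-3r\><\>2N-r.$$

Now let $\psi\in Z\setminus\Sigma$. The differential of the $k$-th
equation at $\psi$ is the $\R$-linear map
$$\omega_k\colon\cH\to\C,\qquad
v\>\mapsto\>\ip v{h_k\psi}+\ip\psi{h_kv}.$$
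If $\sum_kc_k\omega_k=0$ with $c_k\in\C$, then the antilinear part of
this map vanishes. This means $\sum_kc_kh_k\psi=0$, whence $c=0$. So
the $\omega_k$ are linearly independent over $\C$. Consequently, $r$
of their $2r$ real and imaginary parts are linearly independent over
$\R$. By the implicit function theorem, $Z$ is contained near $\psi$
in a submanifold of dimension $2N-r$. Thus
$\dim(Z\setminus\Sigma)\le2N-r$ as well.
\end{proof}


\section{The case of a generic state}\label{sec:generic}

\begin{lab}\label{excset}
Let $L$ be the least integer with
\begin{equation}\label{dfnl}
d^L\>\ge\>96\,D^4,
\end{equation}
and assume $L<n$. We describe the states that have to be excluded. Let
$R\subset[n]$ and $P\subset[4D]\times[3D]$ be sets with $|R|=L$ and
$|P|=8D^2$. Let $\Omega_{R,P}$ be the set of all
$(a,b)\in G^{4D}\times G^{3D}$ for which the operators
$(a_i^*b_j)_{[n]\setminus R}$ with $(i,j)\in P$ are linearly
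independent, and put
$$I_{R,P}\>=\>\bigl\{(a,b,\psi)\in\Omega_{R,P}\times\cH\colon
\ip{a_i\psi}{b_j\psi}=0\text{ for all }(i,j)\in P\bigr\}.$$
The \emph{exceptional set} $\mathcal E\subset\cH$ is the union of the
projections of the finitely many sets $I_{R,P}$. It is semialgebraic
and defined over $\Q$.
\end{lab}

\begin{lem}\label{excsmall}
The set $\mathcal E$ has codimension at least $D^2$ in $\cH$.
\end{lem}

\begin{proof}
Fix $(a,b)\in\Omega_{R,P}$, and let $r=8D^2$. We have
$$a_i^*b_j\>=\>(a_i^*b_j)_{[n]\setminus R}\otimes(a_i^*b_j)_R,$$
and the second factor is invertible of size $d^L\ge\frac32r^2$. By
Lemma \ref{rank}, the $r$ operators $a_i^*b_j$ with $(i,j)\in P$
satisfy the hypothesis of Lemma \ref{codim}. So the fibres of
$I_{R,P}\to\Omega_{R,P}$ have dimension at most $2N-8D^2$. Since
$\dim\Omega_{R,P}\le7D^2$, we get $\dim I_{R,P}\le2N-D^2$, and the
assertion follows from \ref{sadim}.
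\end{proof}

\begin{prop}\label{upper}
Let $L<n$ be as in \ref{excset}. Every state $\psi\notin\mathcal E$
satisfies
$$\kappa_G(\psi)^{1-L/n}\><\>75\,d^2D^3.$$
\end{prop}

\begin{proof}
Suppose that the inequality fails for $\psi$. Choose $X\subset G$ with
$|X|=\kappa_G(\psi)$ such that the vectors $g\psi$ ($g\in X$) are
pairwise orthogonal. They are nonzero, so the operators $g\in X$ are
linearly independent, and $\delta_X([n])=|X|$. Lemma \ref{reserve}
gives a set $R$ with $|R|=L$ and
$$\delta_X([n]\setminus R)\>\ge\>75\,d^2D^3.$$
Apply Prop.\ \ref{grid} with $B=[n]\setminus R$. We obtain a set $P$
and a point $(a,b)\in\Omega_{R,P}$ whose components lie in $X$. Since
$a_i\ne b_j$, we have $\ip{a_i\psi}{b_j\psi}=0$ for all $i$ and $j$.
Hence $\psi\in\mathcal E$.
\end{proof}

\begin{cor}\label{nobasis}
Assume
\begin{equation}\label{threshold}
d^n\>\ge\>7200\,d^3D^7.
\end{equation}
Then $L<n$, and $\kappa_G(\psi)<d^n$ for every state
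$\psi\notin\mathcal E$.
\end{cor}

\begin{proof}
Since $L$ is minimal with \eqref{dfnl}, we have $d^L<96\,dD^4$. So
\eqref{threshold} implies $d^{n-L}>75\,d^2D^3$. In particular $L<n$,
and Prop.\ \ref{upper} gives
$\kappa_G(\psi)^{1-L/n}<(d^n)^{1-L/n}$.
\end{proof}


\section{The case of a random state}\label{sec:random}

The proof of the conjecture does not depend on this section. Its
purpose is to show that $\kappa(\psi)$ typically does grow like a
power of $n$. We take $d=2$ and $G=\SU(2)^n$. An event is said to hold
\emph{with high probability} if its probability tends to one for
$n\to\infty$.

\begin{prop}\label{lower}
There is an absolute constant $c>0$ such that a uniformly distributed
unit vector $\psi\in(\C^2)^{\otimes n}$ satisfies $\kappa(\psi)\ge cn$
with high probability.
\end{prop}

We shall start from a group of Pauli operators and rotate the local
axes until the images of $\psi$ become exactly orthogonal. The
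probabilistic tools used (Bernstein's inequality, nets on the sphere,
the Sudakov--Fernique inequality and Gaussian concentration) can all
be found in \cite{Ve}.

\begin{lab}\label{wishartsetup}
Fix a large integer $b$, to be specified below. For large $n$, let
$K=2^k$ be the largest power of two with $bK\le n/14$. Put
$$\nu=bK,\qquad p=2^\nu,\qquad q=2^{n-\nu}\>\ge\>p^{13}.$$
Only the first $\nu$ parties are going to act. Since $\kappa$ is
invariant under scaling, we can assume that $\psi$ has independent
standard complex Gaussian coordinates. Write $\psi$ as a $p\times q$
matrix $\Psi$, and let $W=\Psi\Psi^*$. For every operator $h$ on the
first $\nu$ qubits we have $\ip\psi{(h\otimes1)\psi}=\tr(hW)$. Put
$$\mu=q-p,\qquad H=\mu^{-1/2}\,(W-\mu\cdot1).$$
\end{lab}

The next lemma is a crude form of a known approximation of Wishart
matrices, compare \cite{BDER} and \cite{JL}. We include the short
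proof.

\begin{lem}\label{wishart}
The total variation distance between the distribution of $H$ and the
Gaussian distribution on hermitian matrices with density proportional
to $\exp(-\frac12\tr H^2)$ tends to zero for $n\to\infty$.
\end{lem}

\begin{proof}
On positive definite matrices, $W$ has density proportional to
$\det(W)^{q-p}\,e^{-\tr W}$, see \cite{Go}. So the density of $H$ is
proportional to
$$\exp\Bigl(\mu\tr\bigl(\log(1+\mu^{-1/2}H)-\mu^{-1/2}H\bigr)\Bigr).$$
On the ball $\tr H^2\le p^4$, the exponent equals
$-\frac12\tr H^2+O(p^6\mu^{-1/2})$, and the error term tends to zero.
The expected value of $\tr H^2$ is $(p^2q+p^3)/\mu\le2p^2$ for the
first distribution, and $p^2$ for the second. By Markov's inequality,
both give mass $1-O(p^{-2})$ to the ball. Hence the ratio of the two
normalized densities tends to one uniformly on the ball, and the lemma
follows.
\end{proof}

\begin{lab}\label{system}
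Let $\lambda_1,\dots,\lambda_\nu$ be a list of linear forms on
$\F_2^k$ in which each of the $K$ linear forms occurs $b$ times. For
$s\in\F_2^k$ let $J_s=\{l\in[\nu]\colon\lambda_l(s)=1\}$. These sets
are pairwise different, and $|J_s|=\nu/2$ for $s\ne0$. Let $\sigma_x$,
$\sigma_z$ be the usual Pauli matrices. For $t\in\R^\nu$, let $g_s(t)$
be the product operator whose $l$-th factor is
$$(1+t_l^2)^{-1/2}\,(\sigma_z+t_l\sigma_x)$$
for $l\in J_s$, and is the identity for all other $l$. The displayed
matrix is hermitian, unitary and traceless. So $g_s(t)$ lies in $G$ up
to a phase, and $g_s(t)^*g_{s'}(t)=g_{s+s'}(t)$.

For $I\subset J_s$ let $\sigma_{s,I}$ be the operator on $\nu$ qubits
with factors $\sigma_x$ on $I$, $\sigma_z$ on $J_s\setminus I$ and $1$
elsewhere. Put $\gamma_{s,I}=p^{-1/2}\tr(\sigma_{s,I}H)$ and
$t^I=\prod_{l\in I}t_l$. For $s\ne0$ the $\sigma_{s,I}$ are traceless,
and so $\ip\psi{g_s(t)\psi}$ is a positive multiple of
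\begin{equation}\label{fs}
F_s(t)\>=\>\sum_{I\subset J_s}\gamma_{s,I}\,t^I.
\end{equation}
Hence $\kappa(\psi)\ge K$ as soon as the map
$F=(F_s)_{s\ne0}\colon\R^\nu\to\R^{K-1}$ has a zero.

The matrices $p^{-1/2}\sigma_{s,I}$ are orthonormal for the trace
form. By Lemma \ref{wishart} we may therefore assume from now on that
the $\gamma_{s,I}$ are independent standard real Gaussian variables.
Write
$$F(t)\>=\>F(0)+Tt+Q(t),$$
where $T$ is linear and $Q$ consists of the terms with $|I|\ge2$.
\end{lab}

\begin{lem}\label{estimates}
Let $\epsilon=\frac1{24}$. If $b$ is a sufficiently large absolute
constant, the following hold with high probability:
\begin{itemize}
\item[(a)]
$|F(0)|\le2\sqrt K$;
\item[(b)]
all eigenvalues of $TT^*$ are at least $\nu/4$;
\item[(c)]
$|Q(t)|\le6\epsilon^2\sqrt\nu$ for all $t$ with $|t|\le\epsilon$.
\end{itemize}
Here $|\cdot|$ denotes the euclidean norm.
\end{lem}

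\begin{proof}
Part (a) follows from the law of large numbers.

For (b), fix a unit vector $w\in\R^{K-1}$. The coordinates of $T^*w$
are independent centered Gaussian variables. The $l$-th one has
variance $\sum_{s\colon l\in J_s}w_s^2\le1$, and these variances add
up to $\nu/2$. By Bernstein's inequality there is an absolute constant
$c_0>0$ such that
$$\Bigl|\,|T^*w|^2-\frac\nu2\,\Bigr|\>\le\>\frac\nu8$$
holds with probability at least $1-2e^{-c_0\nu}$. The unit sphere has
a $\frac14$-net with at most $9^K$ points, and the norm of a symmetric
matrix is at most twice the largest absolute value of its quadratic
form on such a net. If $c_0b\ge3$, it follows that
$\|TT^*-\frac\nu2\cdot1\|\le\frac\nu4$ with high probability.

For (c), let $\Phi(t)$ be the vector of all $t^I$ with $I\subset[\nu]$
and $|I|\ge2$. For $|t|,\,|t'|\le\epsilon$ we have
$|\Phi(t)|^2\le e^{\epsilon^2}-1-\epsilon^2\le\epsilon^4$ and
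\begin{align*}
|\Phi(t)-\Phi(t')|^2
& \le\sum_{m\ge2}\frac1{m!}\,|t^{\otimes m}-t'^{\otimes m}|^2 \\
& \le\sum_{m\ge2}\frac{m^2\epsilon^{2m-2}}{m!}\,|t-t'|^2
\>\le\>4\epsilon^2|t-t'|^2.
\end{align*}
Consider the centered Gaussian process $\xi(w,t)=\ip w{Q(t)}$, for
$|w|\le1$ and $|t|\le\epsilon$. Its variances are at most
$\epsilon^4$, and
\begin{align*}
\E\,|\xi(w,t)-\xi(w',t')|^2
& \le|w\otimes\Phi(t)-w'\otimes\Phi(t')|^2 \\
& \le2\epsilon^4|w-w'|^2+8\epsilon^2|t-t'|^2.
\end{align*}
The last expression is the squared increment of the process
$\sqrt2\,\epsilon^2\ip wy+\sqrt8\,\epsilon\ip t{y'}$, where $y$ and
$y'$ are independent standard Gaussian vectors. So the
Sudakov--Fernique inequality gives
$$\E\,\sup\xi\>\le\>\sqrt2\,\epsilon^2\sqrt K
+\sqrt8\,\epsilon^2\sqrt\nu\>\le\>5\epsilon^2\sqrt\nu.$$
By Gaussian concentration, $\sup\xi$ exceeds its mean by
$\epsilon^2\sqrt\nu$ with probability at most $e^{-\nu/2}$. Since
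$\sup\xi=\sup_{|t|\le\epsilon}|Q(t)|$, this proves (c).
\end{proof}

\begin{proof}[Proof of Prop.\ \ref{lower}]
Take $b\ge192^2$ large enough for Lemma \ref{estimates}, and assume
that its three conclusions hold. By (b), the matrix
$T^+=T^*(TT^*)^{-1}$ is a right inverse of $T$ of norm at most
$2/\sqrt\nu$. For $|t|\le\epsilon$ we get from (a) and (c) that
$$\bigl|T^+\bigl(F(0)+Q(t)\bigr)\bigr|\>\le\>
\frac4{\sqrt b}+12\epsilon^2\>\le\>\epsilon.$$
By Brouwer's theorem, the map $t\mapsto-T^+(F(0)+Q(t))$ has a fixed
point in the ball $|t|\le\epsilon$. Applying $T$ shows that this point
is a zero of $F$. By \ref{system} we conclude that
$\kappa(\psi)\ge K>n/(28b)$ with high probability.
\end{proof}


\section{Summary and complements}\label{sec:summ}

We say that a property holds for a \emph{generic} state if it holds
outside a semialgebraic subset of $\cH$ of positive codimension. Such
a subset is nowhere dense and has measure zero.

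\begin{thm}\label{main}
Let $\cH=(\C^d)^{\otimes n}$ with $d\ge2$.
\begin{itemize}
\item[(a)]
If $n\ge70$, a generic state in $\cH$ is not locally encodable. The
same is true for each fixed $n\ge18$ when $d$ is sufficiently large.
\item[(b)]
Let $d$ be fixed, and let $G=\SU(d)^n$ or $G=\SL_d(\C)^n$, of real
dimension $D$. For $n\to\infty$, a generic state satisfies
$$\kappa_G(\psi)\>\le\>(75+o(1))\,d^2D^3\>=\>O(n^3).$$
\item[(c)]
For $d=2$, a uniformly distributed unit vector $\psi$ satisfies
$$\log_2n-O(1)\>\le\>\log_2\kappa(\psi)\>\le\>3\log_2n+O(1)$$
with high probability.
\end{itemize}
In (a) and (b) it suffices to exclude the set $\mathcal E$ of
\ref{excset}, which has codimension at least $D^2$.
\end{thm}

\begin{proof}
The last assertion is Lemma \ref{excsmall}. For (a) we use Cor.\
\ref{nobasis}, and have to verify \eqref{threshold} with $D=n(d^2-1)$.
For $d=2$ and $n=70$, the left hand side is larger than
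$1.18\cdot10^{21}$ and the right hand side is smaller than
$1.04\cdot10^{21}$. The quotient of the two sides is a constant
multiple of
$$\frac{d^{n-3}}{n^7(d^2-1)^7},$$
which increases in both variables for $d\ge2$ and $n\ge70$. For fixed
$n\ge18$ it tends to infinity with $d$. This proves (a).

When $d$ is fixed we have $D=O(n)$ and $L=O(\log n)$. Hence
$(75\,d^2D^3)^{L/(n-L)}$ tends to one, and (b) follows from Prop.\
\ref{upper}. Finally, (c) is a combination of (b) and Prop.\
\ref{lower}.
\end{proof}

\begin{example}
The theorem yields explicit states. The set $\mathcal E$ is defined
over $\Q$ and has empty interior. By quantifier elimination, it is
contained in the zero set of a nonzero polynomial with rational
coefficients. So a state lies outside $\mathcal E$ if the real and
imaginary parts of its coordinates are algebraically independent over
$\Q$. Let $\ell_1<\ell_2<\cdots$ be the prime numbers. By the
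Lindemann--Weierstrass theorem, this applies to the vector with
coordinates
$$\psi_j\>=\>e^{\sqrt{\ell_{2j-1}}}+i\,e^{\sqrt{\ell_{2j}}}\qquad
(j=1,\dots,2^n).$$
For $n\ge70$, this state of $n$ qubits is not locally encodable.
\end{example}

\begin{rems}
1.\
Part (a) answers the question of \cite{TMM} in the negative, and it
proves the conjecture of \cite{PRT} that some states belong to no
basis of locally unitarily equivalent states. It does not decide the
particular states of four qubits examined in \cite{PRT}. We have not
optimized the number $70$, but the method needs $\dim\cH$ to be large
compared with $D^2$, and so it cannot reach four qubits.
\smallskip

2.\
For a random state of $n$ qubits we have located $\kappa(\psi)$
between constant multiples of $n$ and $n^3$. The parameter count in
the introduction suggests that the lower bound is the true order. We
have no proof of this.
\end{rems}


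\end{document}
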